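\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\fin}{\hfill$\spadesuit$}

\begin{document}

\title{Ostwald ripening in a two-dimensional lattice gas\\ under Kawasaki dynamics in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional Ising lattice gas with nearest-neighbour Metropolis Kawasaki dynamics in the stage that follows nucleation, when several large droplets compete for the particles of the gas. The domain is a long thin torus or, more generally, a finite network of thin tubes, which may be connected to a chamber of supersaturated gas. We prove that, as the inverse temperature $\beta$ tends to infinity, the volumes of the droplets and the supersaturation follow a \emph{deterministic} evolution with explicit constants, given by Fick's law and the Gibbs--Thomson relation. Large droplets grow, the gas is depleted, and small droplets evaporate. The convergence holds through all extinction times. On a star-shaped network the limit is the \emph{Lifshitz--Slyozov--Wagner system}, and for equally spaced initial volumes we obtain the $t^{1/3}$ coarsening law up to a logarithm.

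No local equilibrium is assumed and no mixing time is estimated. We show instead that the rounded corners of a droplet contain an exactly solvable system, from which the chemical potential of the droplet can be read off.
\end{abstract}

\tableofcontents

\section{Model and results}

Section~\ref{sec:back} describes the problem and earlier work, Section~\ref{sec:kaw} defines the model, Section~\ref{sec:main} contains the theorems, and Section~\ref{sec:out} gives the plan of the proof.

\subsection{Background}\label{sec:back}

A supersaturated gas condenses in stages. It first waits for critical droplets to appear. These grow and use up the supersaturation. The critical size then rises, so that the smaller droplets become subcritical and evaporate in favour of the larger ones. This last stage is called \emph{Ostwald ripening}. Its classical description, due to Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wa}, rests on two postulates. Next to a droplet, the density of the gas exceeds its saturation value by an amount inversely proportional to the linear size of the droplet (the Gibbs--Thomson relation). Between droplets, matter moves according to Fick's law.

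For the two-dimensional lattice gas under Kawasaki dynamics at low temperature, the first stage is well understood \cite{dHOS,BdHS,I,II,III}. In particular, Baldassarri, Gaudilli\`ere, den Hollander, Nardi, Olivieri and Scoppola \cite{II,III} determine the nucleation time in exponentially large boxes and follow the nucleus up to a volume that is $o(\log\beta)$. They single out the later stages as an open problem (\cite[Remark 1.3]{II}, \cite[Section 1.4]{III}). The usual tools do not reach these stages. The dynamics is not monotone, and once the droplets have released a large amount of free energy, comparison with equilibrium no longer excludes irregular shapes.

In the present paper we solve this problem in thin domains, close to coexistence. We start from finitely many droplets with side of order $r\gg\beta^2$ and show the following.
\begin{itemize}
\item[(1)] The droplets stay nearly square and stay in place, and no further droplet of comparable size appears.
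\item[(2)] Their volumes and the supersaturation solve an explicit system of differential equations, before and after any number of droplets have vanished (Theorem~\ref{thm:main}).
\item[(3)] On a star this is the Lifshitz--Slyozov--Wagner (LSW) system, and coarsening takes place with exponent $\frac13$ (Theorem~\ref{thm:lsw}).
\end{itemize}

\begin{remark}
The LSW equations have been derived from other deterministic models: from free boundary problems \cite{N99,NO} and from the Becker--D\"oring equations \cite{Pe,N03,Sc}. In those models the Gibbs--Thomson relation is part of the input. For the Ising model it was proved in equilibrium by Biskup, Chayes and Koteck\'y \cite{BCK}. We know of no published derivation of a ripening law from Kawasaki dynamics.\fin
\end{remark}

\begin{remark}
Beltr\'an and Landim \cite{BL} and Gois and Landim \cite{GL} describe the motion of a single square droplet of fixed volume under the dynamics considered here. Exchange of mass between several condensates has been analysed for zero-range processes \cite{BJL}, where a condensate occupies one site and has no shape.\fin
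\end{remark}

\subsection{Kawasaki dynamics}\label{sec:kaw}

\paragraph{$\bullet$ Scales.}
Fix $U>0$ and $\omega\in(0,\frac12U)$. Put $B=\beta U$ and $z=\ee^{-2B}$, the activity of the saturated gas. The linear size $r$ of the droplets, the width $W$ of the domain and its length scale $L$ are integers that depend on $\beta$. With $M=zWL$ we assume that, as $\beta\to\infty$,
\begin{equation}\label{scales}
\beta^2\ll r,\qquad \log r\ll\beta,\qquad W=\ee^{\omega\beta+o(\beta)},\qquad \beta r\ll M\ll r^2 .
\end{equation}
An example is $r\sim\beta^3$, $M\sim\beta^5$. The unit of time will be
\begin{equation}\label{T}
T=\frac{r^3L}{BzW}.
\end{equation}

\paragraph{$\bullet$ Domains.}
The domain $\Lambda$ comes with a projection $\pi$ onto a one-dimensional skeleton $G$. The basic example is the torus $\Lambda=\Z_L\times\Z_W$, with $G$ the circle of length one and $\pi(x,y)=x/L$.

More generally, $G$ may be a finite connected graph whose edges are segments of integer length. An edge of length $\ell$ carries a \emph{tube} $\{0,\dots,\ell L\}\times\Z_W$, and $\pi$ maps its columns to equally spaced points of the edge. Sites of different tubes that lie over the same vertex and have the same second coordinate are joined by a \emph{link}. At one vertex $p_0$ we may also attach a \emph{chamber}. This is a square torus $Q$ with
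\[
z|Q|\sim\chi r^3/B,\qquad \chi\in(0,\infty)\text{ fixed},
\]
and $\pi(Q)=\{p_0\}$. For $0\le y<W$, the site $(y,0)\in Q$ is linked to all tube sites over $p_0$ with second coordinate $y$. A \emph{bond} is a pair of nearest neighbours in one tube or in the chamber. The torus counts as a single tube.

\paragraph{$\bullet$ Hamiltonian and generator.}
For $\eta\in\{0,1\}^\Lambda$ let
\[
H(\eta)=-U\sum_{\text{bonds }\{x,x'\}}\eta(x)\eta(x').
\]
Kawasaki dynamics is the Markov chain $(X(t))_{t\ge0}$ with generator
\[
(\mathcal Lf)(\eta)=\sum_{\text{bonds and links }\{x,x'\}}\ee^{-\beta[H(\eta^{x,x'})-H(\eta)]_+}\big[f(\eta^{x,x'})-f(\eta)\big],
\]
where $\eta^{x,x'}$ is $\eta$ with the values at $x$ and $x'$ exchanged. On the torus this is exactly the dynamics of \cite{II,III}.

\paragraph{$\bullet$ Initial distribution.}
Fix distinct points $p_1,\dots,p_n\in G$ that are not vertices, numbers $v_1(0),\dots,v_n(0)>0$ and, if there is a chamber, $v_0(0)\in\R$. At time $0$ a square of side $\lfloor r\sqrt{v_i(0)}\rfloor$, located over $p_i$, is fully occupied. All other sites are occupied independently, with odds $z$ in the tubes and $z\exp[Bv_0(0)/\chi r]$ in the chamber.

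\subsection{Main results}\label{sec:main}

\subsubsection{Definitions and notation}

\paragraph{$\bullet$ Observables.}
We identify a configuration with its set of occupied sites. Two sites of the same tube, or of the chamber, are \emph{$*$-adjacent} if their $\ell^\infty$-distance is one. A \emph{cluster} is a $*$-connected component of $\eta$, and a \emph{monomer} is a cluster with one particle. The perimeter of $A\subset\Lambda$ is
\[
P(A)=4|A|-2\,\#\{\text{bonds inside }A\}.
\]
Fix $\delta_0>0$ such that the $2\delta_0$-neighbourhoods of $p_1,\dots,p_n$ are disjoint segments without vertices. Let $A_i$ be a largest cluster whose projection meets the $\delta_0$-neighbourhood of $p_i$, with $A_i=\emptyset$ if there is none. Put
\[
a_i=\frac{|A_i|}{r^2},\qquad d_i=\operatorname{dist}(p_i,\pi(A_i)),\qquad
a_0=\frac{\#\{\text{monomers in }Q\}-z|Q|}{r^2}.
\]
The \emph{excess perimeter} is
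\begin{equation}\label{excess}
\ex(\eta)=\frac1r\Big[\sum_{i\ge1}\big(P(A_i)-4\sqrt{|A_i|}\big)+\sum_{A}P(A)\Big],
\end{equation}
where $A$ runs over all other clusters that are not monomers. When $\ex(\eta)$ is small, every $A_i$ of volume of order $r^2$ is close to a square, and all other clusters are small.

\paragraph{$\bullet$ The limit equation.}
Let $I$ consist of some of the indices $1,\dots,n$, together with $0$ if there is a chamber. The \emph{effective conductances} $c_{ij}\ge0$ between the points $(p_i)_{i\in I}$ are defined by
\[
\cC(\theta)=\min\Big\{\int_G|\phi'|^2\colon\ \phi(p_i)=\theta_i\ \forall\,i\in I\Big\}=\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2,\qquad \theta\in\R^I,
\]
where $\phi$ is continuous and piecewise $C^1$. The free energy and the chemical potentials are
\[
F(v)=\frac{v_0^2}{2\chi}+2\sum_{i\in I\setminus\{0\}}\sqrt{v_i},\qquad h=\nabla F,\qquad\text{i.e.,}\quad h_0=\frac{v_0}\chi,\quad h_i=\frac1{\sqrt{v_i}} .
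\]
Terms with index $0$ are omitted if there is no chamber. The limit equation is
\begin{equation}\label{ode}
\dot v_i=\sum_{j\in I}c_{ij}\,(h_j(v)-h_i(v)),\qquad i\in I.
\end{equation}
Initially $I$ contains all indices. When a coordinate $v_i$ with $i\ge1$ reaches $0$, it stays there, $i$ is removed from $I$, and the conductances are recomputed. Since $F$ decreases at rate $\cC(h)$, the solution is bounded and $\int|\dot v|^2\,dt<\infty$. It therefore has a limit at each extinction time, and we obtain a unique continuous path $(v(t))_{t\ge0}$.

\subsubsection{Key theorems: Theorems~\ref{thm:main} and \ref{thm:lsw}}

\noindent{\bf (I)} The first theorem identifies the evolution of the droplets and of the gas.

\begin{theorem}\label{thm:main}{\bf [Ostwald ripening]}
Assume \eqref{scales}. For all $t_*,\delta>0$ there is a $c>0$ such that, for $\beta$ large enough, the following holds with probability at least $1-\ee^{-c\beta r}$. For all $t\in[0,t_*]$, the configuration $X(tT)$ satisfies
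\[
\max_i|a_i-v_i(t)|\le\delta,\qquad \ex\le\delta,\qquad d_i\le\delta\ \text{ for all $i\ge1$ with }v_i(t)\ge\delta .
\]
\end{theorem}

On the torus, let $i^-$ and $i^+$ be the surviving neighbours of droplet $i$, and let $\ell_i^\pm$ be the lengths of the arcs that lead to them. Then \eqref{ode} reads
\[
\dot v_i=\sum_{\pm}\frac1{\ell_i^\pm}\Big(\frac1{\sqrt{v_{i^\pm}}}-\frac1{\sqrt{v_i}}\Big).
\]

\medskip\noindent{\bf (II)} The second theorem concerns the star with $n$ edges of length $2$, with $p_1,\dots,p_n$ the midpoints of the edges and the chamber, if any, at the centre.

\begin{theorem}\label{thm:lsw}{\bf [LSW equations and coarsening law]}
Assume \eqref{scales}, and let $G$ be the star.
\begin{itemize}
\item[\rm(i)] The limit in Theorem~\ref{thm:main} is the two-dimensional LSW system
\[
\dot v_i=u(t)-v_i^{-1/2}\qquad\text{as long as }v_i>0,
\]
where $u$ is determined by the conservation of $\chi u+\sum_{i\ge1}v_i$. Here $\chi u=v_0$ if there is a chamber, and $\chi=0$ otherwise.
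\item[\rm(ii)] Suppose that there is no chamber and that $v_i(0)=i/n$. There are constants $c_*,C_*>0$, independent of $n$, such that with probability tending to one the volume $V(t)$ of the largest cluster of $X(tT)$ satisfies
\[
c_*\Big(\frac t{\log t}\Big)^{1/3}\le\frac{\sqrt{V(t)}}r\le C_*t^{1/3}\qquad\text{for all }2\le t\le c_*n^{3/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In the notation of \cite{II}, a chemical potential $u>0$ corresponds to the activation energy $\Delta=2U-Uu/r$. By part (i), a droplet grows precisely when its side exceeds $r/u=U/(2U-\Delta)$. This is the critical length of \cite{dHOS,II}, which now depends on time.\fin
\end{remark}

\begin{remark}
The theorems do not settle the problem of \cite{II,III} in full. The droplets are present at time $0$ rather than nucleated, and the square torus is not covered. Thinness is used through the fact that the resistance $L/W$ of a tube is exponentially larger than the cost $\ee^{B}$ of starting a new row on a droplet. On a square torus we expect the creation of rows, and not diffusion, to be the slowest step for droplets of this size. We do not prove this.\fin
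\end{remark}

\subsection{Outline}\label{sec:out}

Section~\ref{sec:tools} fixes notation and collects static and geometric facts. Section~\ref{sec:thm} deduces the theorems from two propositions: a sharp lower bound on the Dirichlet form, and a stability estimate over short times. These are proved in Section~\ref{sec:prop} with the help of two lemmas, one of which is the Gibbs--Thomson relation. The lemmas are proved in Section~\ref{sec:lem}, and the static estimates in Appendix~\ref{app}.

Several ingredients are classical. Proving separate bounds for the energy, the slope and the metric is the scheme of Sandier and Serfaty \cite{SS}. We combine the three bounds by means of exponentially weighted $L^2$-estimates in the manner of Davies \cite{Da}. Section~\ref{sec:lem} uses canonical paths \cite{JS}. The marks in Section~\ref{sec:diss} come from the standard decomposition of a multiset into cycles (see \cite{ABT}).

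\section{Key tools}\label{sec:tools}

\subsection{Definitions and notation}

The dynamics is only considered on configurations with at most $r^3$ particles. Since $r^3\ll W$, every cluster $A$ can be viewed as a subset of $\Z^2$. Thus $P(A)\ge4\sqrt{|A|}$, and $P(A)\ge6$ unless $A$ is a monomer. Put
\[
b=Br,\qquad Z=(1+z)^{|\Lambda|},\qquad w(\eta)=\ee^{-\beta[H(\eta)+2U|\eta|]}=\ee^{-BP(\eta)/2}.
\]
The measure $w$ is reversible, and $\|\cdot\|$ denotes the norm in $L^2(w)$. The Dirichlet form is
\[
\cE(g)=\sum_{\{\eta,\eta'\}}\big(w(\eta)\wedge w(\eta')\big)\big(g(\eta)-g(\eta')\big)^2,
\]
where the sum runs over pairs that differ by one jump. By \eqref{scales} and \eqref{T},
\begin{equation}\label{sizes}
|\Lambda|=\ee^{2B+o(\beta)},\qquad \frac WL=\ee^{-B-(U-2\omega)\beta+o(\beta)},\qquad \frac{TM}{r^4L^2}=\frac1b,\qquad b\ll M .
\end{equation}

From now on $a$, $\ex$, $F$ and $\cC$ refer to a given index set $I$. The clusters $A_i$ with $i\in I\setminus\{0\}$ are called \emph{droplets}. All other clusters, except the monomers, are called \emph{debris}, and are counted in the second sum in \eqref{excess}. Put
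\[
\cD(\eta,v)=|a(\eta)-v|^2+\ex(\eta)+\sum_{i\in I\setminus\{0\}}d_i(\eta).
\]

\begin{definition}
A law, depending on $\beta$, is \emph{$\epsilon$-prepared at $v$} if there is a $c'>0$ such that, for large $\beta$, it dominates a measure $fw$ of mass at least $1-\ee^{-c'b}$ with
\[
0\le f\le Z^{-1}\ee^{b(F(a)+\epsilon)}\,\mathbf 1\{\cD(\cdot,v)\le\epsilon,\ |\eta|\le r^3\}.
\]
\fin
\end{definition}

\subsection{Environment estimates}\label{sec:env}

Fix a solution $v$ of \eqref{ode} on an interval $[0,t_1]$ that contains no extinction time, and fix $\rho>0$ such that its droplet coordinates are at least $4\rho$. Constants $c,C>0$ may depend on these data and on the model. They do not depend on $\beta$, on the time $t_0\in[0,t_1]$, or on the small parameter $\kappa>0$ used below. Constants $c'>0$ and $o(\cdot)$-terms may depend on $\kappa$. All estimates hold for $\kappa$ small and then $\beta$ large. A quantity is \emph{negligible} if it is at most $\ee^{-c'\beta}$.

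Cut $G$ into segments, called \emph{cells}, with lengths between $\kappa$ and $2\kappa$. The \emph{load} of $\eta$ is the maximum over all cells of the number of monomers in the tubes over the cell, divided by $M$ times the length of the cell. Define the environment
\[
\cX^*=\Big\{\eta\colon\ |\eta|\le r^3,\quad |a-v(t_0)|\le\rho,\quad \ex+\sum_id_i\le\kappa,\quad \text{load}\le1+\kappa\Big\},
\]
and call $\eta$ \emph{crowded} if its load is at least $1+\frac12\kappa$.

In $\cX^*$ the debris has total perimeter at most $\kappa r$, and hence total volume at most $\kappa^2r^2$. If the circumscribed rectangle of a droplet has width $\ell_1$ and height $\ell_2$, then $r^2a_i\le\ell_1\ell_2$ and $2(\ell_1+\ell_2)\le r(4\sqrt{a_i}+\kappa)$. Consequently $\ell_1,\ell_2=r(\sqrt{a_i}+O(\sqrt\kappa))$ and
\begin{equation}\label{rect}
\ell_1\wedge\ell_2\le r(\sqrt{a_i}+\kappa),\qquad \ell_1\vee\ell_2\ge r\sqrt{a_i},\qquad \ell_1\ell_2-|A_i|\le C\kappa r^2 .
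\end{equation}

\begin{lemma}\label{lem:env}
\begin{itemize}
\item[\rm(i)] The sum of $w(\eta)\,\ee^{b(F(a)+\ex/7)}$ over all $\eta$ with $|\eta|\le r^3$, $|a-v(t_0)|\le\rho$ and $\ex\le1$ is at most $Z\ee^{o(b)}$. The crowded configurations contribute at most $Z\ee^{-c'M}$.
\item[\rm(ii)] Suppose that $\eta\in\cX^*$ is not crowded, $|a-v(t_0)|\le\frac12\rho$ and $\ex+\sum_id_i\le\frac12\kappa$. Then no jump from $\eta$ leaves $\cX^*$.
\item[\rm(iii)] The law of $X(0)$ is $\epsilon$-prepared at $v(0)$, with the full index set, for every $\epsilon>0$.
\end{itemize}
\end{lemma}

\noindent The proof is given in Appendix~\ref{app}.

We also need a version of $a$ that changes little in one jump. Let $\phi_i$ be the minimiser in the definition of $\cC$ for the $i$-th unit vector, composed with a piecewise linear map of $G$ that collapses the $2\kappa$-neighbourhood of each $p_j$, $j\in I\setminus\{0\}$, onto $p_j$. We take this map to be $(1+C\kappa)$-Lipschitz and equal to the identity outside the $\delta_0$-neighbourhoods. Let $\zeta=(\kappa-|d-\kappa|)_+$, where $d$ is the distance to $\{p_j\colon j\in I\setminus\{0\}\}$. Put
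\[
\hat a_i=\frac1{r^2}\Big(\sum_{x\in\eta}\phi_i(\pi x)-z|Q|\mathbf 1_{\{i=0\}}\Big),\qquad \hat d=\frac1{r^2}\sum_{x\in\eta}\zeta(\pi x).
\]
Since $M\ll r^2$, on $\cX^*$ we have
\begin{equation}\label{hat}
|\hat a-a|+\Big|\hat d-\sum_{i\in I\setminus\{0\}}a_id_i\Big|\le C\kappa^2 .
\end{equation}
Only horizontal jumps in the tubes change $(\hat a,\hat d)$, and they change it by $O(1/r^2L)$. From $\eta\in\cX^*$ there are at most $CM$ such jumps, of which at most $Cr$ are not made by monomers.

\subsection{Hulls, rings and corners}\label{sec:geo}

The \emph{hull} of a cluster $A$ is the complement of the unbounded nearest-neighbour component of $\Z^2\setminus A$. A site of the hull with a nearest neighbour outside the hull belongs to $A$. The \emph{ring} of $A$ is the set of sites outside the hull that are $*$-adjacent to $A$. We use rings only away from the ends of the tubes. The ring is empty of particles, and following the outer contour of $A$ gives a closed nearest-neighbour walk through it of length at most $2P(A)$. We call $A$ \emph{convex} if its hull meets every row and every column in an interval. A convex cluster may have holes.

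\begin{description}
\item[G1.] Consider two sites that lie in no hull, and are both in $Q$ or both over the $\delta_0$-neighbourhood of one $p_i$. They are joined by a path of empty sites whose length is at most their lattice distance plus $Cr^3$. Indeed, follow a shortest path and go around each maximal hull that it meets, along the ring.
\item[G2.] A cluster $A$ that is not convex has a \emph{trough}. This is a horizontal or vertical segment $Y$ of its ring such that $A$ contains all sites along one side of $Y$ and the two sites that prolong $Y$. Indeed, two consecutive concave turns of the outer contour produce a trough. There are four more convex turns than concave ones. So if no two concave turns are consecutive, then the contour consists of four monotone staircases and $A$ is convex.
\end{description}

The hull of a convex droplet is its circumscribed rectangle minus four disjoint Young diagrams, one at each corner. We define two moves at the south-west corner. The other corners are treated by symmetry.

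\begin{description}
\item[G3.] \emph{Removal.} Let $x$ be a site whose addition to the diagram gives a Young diagram. Then $x$ is occupied, and its left and lower neighbours are in the ring. Emptying $x$ is called \emph{regular} if its right and upper neighbours are occupied. A regular removal leaves $P$ unchanged. An irregular one lowers $P$ by at least $2$.
\item[G4.] \emph{Filling.} Let $x$ be a site, not in the first column, whose deletion from the diagram gives a Young diagram. Its left and lower neighbours are in the ring. Its right and upper neighbours are occupied, because the hull is convex and $*$-connected. Hence filling $x$ leaves $P$ unchanged. The filling is called \emph{regular} if $x-(1,1)$ is empty. Otherwise the droplet merges with a small cluster and is \emph{no longer convex}. Indeed, $x-(1,0)$ stays connected to infinity through the rest of the old ring, and has particles of the droplet above and below it.
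\end{description}

A regular move changes the hull by the site $x$ only. It preserves convexity, the circumscribed rectangle and the other three diagrams.

\section{Proof of theorems}\label{sec:thm}

\subsection{Key propositions: Propositions~\ref{prp:diss} and \ref{prp:step}}

We keep the setting of Section~\ref{sec:env}. The first proposition is the lower bound on the Dirichlet form. Its constant $\frac14$ is what determines the speed in \eqref{ode}.

\begin{proposition}\label{prp:diss}
Every $g\ge0$ that vanishes outside $\cX^*$ satisfies
\[
T\cE(g)\ge b\sum_\eta w(\eta)g(\eta)^2\Big[\tfrac14\cC\big(h(\hat a(\eta))\big)-C\kappa\Big].
\]
\end{proposition}

The second proposition says that a prepared law remains prepared for a short time.

\begin{proposition}\label{prp:step}
There are $C_1,\tau,\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$ and $0\le t_0\le t_0'\le(t_0+\tau)\wedge t_1$, and suppose that the law of $X(t_0T)$ is $\epsilon$-prepared at $v(t_0)$. Then the law of $X(t_0'T)$ is $C_1\epsilon$-prepared at $v(t_0')$, and
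\[
\PP\big(\cD(X(tT),v(t))\le C_1\epsilon\ \ \forall\,t\in[t_0,t_0']\big)\ge1-\ee^{-c'b}.
\]
\end{proposition}

\noindent The proofs are given in Sections~\ref{sec:diss} and \ref{sec:step}.

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:env}(iii) it suffices to prove the following claim. For every index set $I$, every $v(0)\in\R^I$ with positive droplet coordinates and all $t_*,\delta>0$, there is an $\epsilon>0$ such that the conclusion of the theorem, relative to $I$, holds for every initial law that is $\epsilon$-prepared at $v(0)$.

If $[0,t_*]$ contains no extinction time, then the claim follows from finitely many applications of Proposition~\ref{prp:step}. This includes the case without droplets. We proceed by induction on the number of droplets.

Let $s\le t_*$ be the first extinction time, and let $J$ be the set of indices that vanish at $s$. Let $\epsilon_1$ be given by the claim for $I\setminus J$, the initial point $v(s)$, the horizon $t_*$ and an accuracy much smaller than $\delta$. For any small $\sigma,\epsilon_2>0$ we can choose $\epsilon$ so that Proposition~\ref{prp:step} gives the conclusion on $[0,s-\sigma]$ and shows that the law of $X((s-\sigma)T)$ is $\epsilon_2$-prepared at $v(s-\sigma)$.

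Now regard the clusters $A_j$, $j\in J$, as debris. This raises $\ex$ by $4\sum_{j\in J}\sqrt{a_j}$ and lowers $F(a)$ by $2\sum_{j\in J}\sqrt{a_j}$. Both changes tend to zero with $\sigma$ and $\epsilon_2$. So for $\sigma$ and $\epsilon_2$ small the law is $\epsilon_1$-prepared at $v(s)$ relative to $I\setminus J$. From time $s-\sigma$ on, the process therefore follows $v(\cdot+\sigma)$, which is uniformly close to $v$. Finally, for $j\in J$ the volume $a_j$ is at most $r^{-2}$ plus the square of the excess relative to $I\setminus J$, and this excess dominates the excess relative to $I$. This proves the claim.\qed

\subsection{Proof of Theorem~\ref{thm:lsw}}

(i) With a chamber we have $c_{0i}=1$ and $c_{ij}=0$ for $i,j\ge1$. Without a chamber and with $k$ surviving droplets we have $c_{ij}=1/k$, so that $u$ is the average of $v_j^{-1/2}$ over the survivors. In both cases \eqref{ode} takes the stated form.

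\medskip\noindent
(ii) Let $k=k(t)$ be the number of survivors and $\bar v(t)=(n+1)/2k$ their mean volume, which is non-decreasing in $t$. For the equation $\dot x=u(t)-x^{-1/2}$, the derivative of $x(t)$ with respect to $x(0)$ is $\exp(\frac12\int_0^tx^{-3/2})$. The flow map is therefore increasing and concave, and so is $i\mapsto v_i(t)$ on the set of survivors. In particular $\bar v\le v_n\le2\bar v$, and the droplets vanish one at a time.

If $4k>n$, then $\bar v(t)\le4$. Otherwise, consider an earlier time with exactly $4k$ survivors. By concavity, the $(k+1)$-st largest droplet then has volume at least $\frac12v_n\ge\frac18\bar v(t)$. It has vanished by time $t$, and $\dot v_i\ge-v_i^{-1/2}$, so $t\ge\frac23(\bar v(t)/8)^{3/2}$. Hence $\bar v(t)\le Ct^{2/3}$ for $t\ge2$, with a universal $C$. In particular $k\ge2$ for $2\le t\le c_*n^{3/2}$.

The difference $v_n-v_{n-k+1}$ equals $(k-1)/n\ge1/(4\bar v(t))$ at time $0$, and is at most $2\bar v(t)$ at time $t$. Its logarithmic derivative on $[0,t]$ is at least $\frac12v_n^{-3/2}\ge\frac12(2\bar v(t))^{-3/2}$. Therefore
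\[
t\le2(2\bar v(t))^{3/2}\log\big(8\bar v(t)^2\big),
\]
which gives $\bar v(t)\ge c(t/\log t)^{2/3}$ with a universal $c$. Theorem~\ref{thm:main} transfers both bounds from $v_n(t)$ to $V(t)/r^2$.\qed

\section{Proof of propositions}\label{sec:prop}

\subsection{Proof of Proposition~\ref{prp:diss}}\label{sec:diss}

The proof has four steps. After a localisation, we bound $\cE(g)$ from below by the cost of carrying one particle from one droplet to another. We then compute this cost from the corners of the droplets.

\subsubsection{Step 1: Localisation}

Take smooth functions $J_l\ge0$ on $\R^I$ with $\sum_lJ_l^2=1$, $\sum_l|\nabla J_l|^2\le C\kappa^{-2}$ and supports of diameter at most $\kappa$. We have the identity
\[
\sum_l(J_lg-J_l'g')^2=(g-g')^2+gg'\sum_l(J_l-J_l')^2,
\]
where primes denote values after a jump. By \eqref{sizes} and the remarks after \eqref{hat},
\[
T\sum_l\cE\big(J_l(\hat a)g\big)\le T\cE(g)+\frac{C}{\kappa^2b}\|g\|^2 .
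\]
So we may assume that $\hat a$ varies by at most $\kappa$ on the support of $g$. We may also assume that $\|g\|=1$, and that $T\cE(g)\le Cb$, since otherwise there is nothing to prove. Thus, for some $\bar a$,
\begin{equation}\label{standing}
\|g\|=1,\qquad \operatorname{supp}g\subset\cX^*\cap\{|a-\bar a|\le2\kappa\},\qquad \cE(g)\le zW/L .
\end{equation}
Write $h_i=h_i(\bar a)$ and $\nu=g^2w$. A set is called negligible if its $\nu$-measure is negligible.

For a configuration $\xi$ let
\[
\Omega(\xi)=\sum_{\{x,x'\}}\big(g(\xi\cup\{x\})-g(\xi\cup\{x'\})\big)^2,
\]
where the sum runs over the bonds and links with both ends empty. Adding a particle multiplies $w$ by at least $z$. Hence
\begin{equation}\label{hand}
\sum_\xi w(\xi)\Omega(\xi)\le\frac{\cE(g)}z\le\frac WL .
\end{equation}

\subsubsection{Step 2: Transport through the tubes}

Let $\Xi$ be the set of configurations obtained from $\cX^*$ by removing one particle, and let $\xi\in\Xi$. \emph{Lane} $y$ consists of all tube sites with second coordinate $y$ and, if there is a chamber, the site $(y,0)\in Q$. Call it \emph{clear} if neither the lane nor column $y$ of $Q$ contains a particle of $\xi$. At least $W-r^3$ lanes are clear.

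Put $x_{0,y}=(y,0)\in Q$. For $i\ge1$, let $x_{i,y}$ be the site of lane $y$ in the median column of the particles of $\xi$ over the $\delta_0$-neighbourhood of $p_i$. This column meets the circumscribed rectangle of the droplet, so it projects to within $2\kappa$ of $p_i$. Let $\bar g_i(\xi)$ be the average of $g(\xi\cup\{x_{i,y}\})$ over the clear lanes.

As a resistor network, a lane is $G$ with resistance $L$ per unit length and with additional resistances $O(1)$ at the vertices. Its effective conductance form between the sites $x_{i,y}$ is therefore at least $(1-C\kappa)\cC/L$. Summing over the clear lanes, and using the convexity of $\cC$ and \eqref{hand}, we obtain
\begin{equation}\label{lanes}
T\cE(g)\ge(1-C\kappa)\frac{r^3}B\sum_{i<j}c_{ij}\big\|(\bar g_i-\bar g_j)\mathbf 1_\Xi\big\|^2 .
\end{equation}

Let $x$ lie in no hull of $\xi$. Suppose that $x\in Q$ and $i=0$, or that $x$ is within distance $Cr$ of droplet $i$. By G1, $x$ is joined to $x_{i,y}$, for every clear lane $y$, by an empty path of length at most $\ee^{B+o(\beta)}$. Thus
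\begin{equation}\label{access}
\big(g(\xi\cup\{x\})-\bar g_i(\xi)\big)^2\le\ee^{B+o(\beta)}\,\Omega(\xi).
\end{equation}

\subsubsection{Step 3: Marks at a corner: Lemmas~\ref{lem:dens} and \ref{lem:gt}}

\paragraph{$\bullet$ Marks.}
Consider a convex droplet. The lengths of the rows of its south-west diagram are called \emph{parts}. Suppose that $n_l$ parts are equal to $l\ge1$. Independently for each $l$, draw a uniform permutation of these $n_l$ parts and \emph{mark} its fixed points. List all marked parts in uniformly random order as $s=(s_1,\dots,s_K)$, and put $S=s_1+\dots+s_K$.

Let $k_l$ be the number of entries of $s$ equal to $l$, let $n_l'=n_l-k_l$, and let $D(m)$ be the number of permutations of $m$ objects without fixed points. The list $s$ has probability
\begin{equation}\label{marks}
\prod_l\frac{D(n_l')}{k_l!\,n_l'!}\cdot\frac{\prod_lk_l!}{K!}=\frac1{K!}\prod_l\frac{D(n_l')}{n_l'!}.
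\end{equation}
\emph{Given the unmarked parts, this depends on $s$ only through $K$.} We extend $w$ and $\nu$ to marked configurations by multiplying with \eqref{marks}, independently for all convex droplets.

The ratio $K/S$ will play the role of the chemical potential. For $\theta>0$, call a marked droplet \emph{$\theta$-cold} if $K\ge\sqrt r$ and $K/S<\theta$, and \emph{$\theta$-hot} otherwise.

\paragraph{$\bullet$ Evaporation and condensation.}
Raising an entry of $s$ by one, or appending an entry $1$, is a removal in the sense of G3. Lowering an entry that is at least $2$ is a filling in the sense of G4. We define two random sequences of such moves. Both are run for at most $\ell_1\vee\ell_2$ steps, and never beyond the first irregular move.
\begin{itemize}
\item \emph{Condensation.} At each step, lower $s_m$ by one with probability $(s_m-1)/(S-K)$.
\item \emph{Evaporation.} If initially $K\ge\sqrt r$, then at each step raise $s_m$ by one with probability $s_m/S$. If initially $K<\sqrt r$, then append new entries one after the other, and build each of them up, one unit per step, to an independent uniform value in $\{R+1,\dots,2R\}$. Here $R=\lceil C_2\sqrt r\,\rceil$, with $C_2\ge4$ so large that at most $\sqrt r$ entries are appended.
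\end{itemize}

\paragraph{$\bullet$ Densities.}
Suppose that a random configuration $\eta'$ is produced from each $\eta$ in a set $E$ of configurations, which may be marked. We say that $\eta'$ has \emph{density at most $\varrho$} on an event if
\[
\sum_{\eta\in E}w(\eta)\,\PP_\eta(\eta'=\cdot\,,\text{ the event occurs})\le\varrho\,w(\cdot).
\]
The following observation is immediate.
\begin{description}
\item[R.] Suppose that $\eta'$ has density at most $\varrho$, that $\eta''$ determines $\eta'$ up to $\ee^{o(\beta)}$ possibilities, and that $P(\eta'')\le P(\eta')+2l$ for some $l\in\Z$. Then $\eta''$ has density at most $\varrho\,\ee^{lB+o(\beta)}$.
\end{description}
The second hypothesis holds whenever $\eta'$ and $\eta''$ differ exactly on a bounded number of horizontal or vertical segments within distance $Cr$ of a particle, because there are only $r^{O(1)}$ such segments.

\begin{lemma}\label{lem:dens}
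On the event that all moves are regular, the following hold.
\begin{itemize}
\item[\rm(i)] Suppose that $S>K\ge\sqrt r$ on $E$. The result of one evaporation step has density at most $\sup_E\big(1-\frac{K-1}S\big)$. The result of one condensation step has density at most $\sup_E\big(1+\frac{K-1}{S-K}\big)$.
\item[\rm(ii)] Let $0<\theta\le CB/r$. If the droplet is $\theta$-hot on $E$, then the result of $k$ evaporation steps has density at most $\ee^{-\theta k+o(\beta)}$. If it is $\theta$-cold on $E$, then the result of $k$ condensation steps has density at most $\ee^{\theta k+o(\beta)}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:gt}{\bf [Gibbs--Thomson relation]}
Assume \eqref{standing}. Outside a negligible set of marked configurations, every droplet $i$ is convex and satisfies
\[
K\ge\sqrt r,\qquad \Big|\frac KS-\frac Brh_i\Big|\le C\kappa\frac Br .
\]
\end{lemma}

\noindent The proofs are deferred to Section~\ref{sec:lem}.

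\subsubsection{Step 4: Moving one particle}

Let $E$ be the set of marked configurations in the support of $g$ that satisfy the conclusion of Lemma~\ref{lem:gt}. Fix $i\ne j$ in $I$ with $h_i\ge h_j$. From $\eta\in E$ we remove a particle at $i$ to obtain $\xi$, and then add a particle at $j$ to obtain $\eta'$.

At a droplet we use one step of evaporation or condensation. In the chamber we remove a monomer chosen uniformly among those that lie in the hull of no other cluster. There are at least $z|Q|+r^2(\bar a_0-C\kappa)$ of them. We add a particle at a site of $Q$ chosen uniformly among those that lie in no hull and no ring. These two operations multiply the density by at most
\[
\frac{z|Q|}{z|Q|+r^2(\bar a_0-C\kappa)}\qquad\text{and}\qquad\frac{z|Q|+r^2(\bar a_0+C\kappa)}{z(|Q|-Cr^3)},
\]
respectively, and we count them as regular. Together with Lemma~\ref{lem:dens}(i), this shows that in all cases a regular removal contributes a factor at most $1-\frac Br(h_i-C\kappa)$, and a regular addition a factor at most $1+\frac Br(h_j+C\kappa)$.

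If the removal is irregular, then $\xi$ and $\eta'$ have density at most $\ee^{-B+o(\beta)}$, by G3 and R. If the addition is irregular, then $\eta'$ has density at most $\ee^{o(\beta)}$ and has a non-convex droplet, by G4 and R. It then lies in a negligible set.

Let $\|\cdot\|_E$ be the $L^2$-norm for the measure $w(\eta)\PP_\eta$, $\eta\in E$. Negligible terms are $o(B/r)$. Hence
\[
\|g(\eta)\|_E^2\ge1-o(B/r),\qquad \|g(\eta')\|_E^2\le1-\frac Br(h_i-h_j-C\kappa),
\]
and the triangle inequality gives
\[
\|g(\eta)-g(\eta')\|_E\ge\frac B{2r}(h_i-h_j-C\kappa).
\]
The density of $\xi$ is at most $1+o(1)$. By \eqref{access}, \eqref{hand} and \eqref{sizes}, the norms $\|g(\eta)-\bar g_i(\xi)\|_E$ and $\|g(\eta')-\bar g_j(\xi)\|_E$ are negligible. It follows that
\[
\big\|(\bar g_i-\bar g_j)\mathbf 1_\Xi\big\|\ge\frac B{2r}(h_i-h_j-C\kappa).
\]
Inserting this into \eqref{lanes} gives $T\cE(g)\ge b(\frac14\cC(h)-C\kappa)$.\qed

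\subsection{Proof of Proposition~\ref{prp:step}}\label{sec:step}

Put $\kappa=C_1\epsilon$, with $C_1\ge3$ to be chosen. Let $fw$ be the measure provided by the assumption. By Lemma~\ref{lem:env}(i) we may delete the crowded configurations from it, so that it is supported in $\cX^*$. Start the dynamics from $fw$ at time $t_0T$ and kill it when it leaves $\cX^*$. Let $f_tw$ be its distribution at time $tT$.

\medskip\noindent{\bf 1.}
Write $x=\hat a-v(t)$ and $\gamma=\ee^{-C_0t}$, with $C_0$ a large constant, and define
\[
\psi_t=b\big[-\tfrac12F(\hat a)+\gamma|x|^2+\hat d\,\big],\qquad g_t=\ee^{\psi_t}f_t .
\]
With primes denoting values after a jump, we have
\[
(\ee^{\psi}g-\ee^{\psi'}g')(\ee^{-\psi}g-\ee^{-\psi'}g')=(g-g')^2-2gg'\big(\cosh(\psi-\psi')-1\big).
\]
Since $\partial_tf_t=T\mathcal Lf_t$ on $\cX^*$, reversibility and $2gg'\le g^2+g'^2$ give
\begin{equation}\label{davies}
\frac12\frac d{dt}\|g_t\|^2\le\sum_\eta wg_t^2\,(\partial_t\psi_t+T\Gamma_t)-T\cE(g_t).
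\end{equation}
Here $\Gamma_t(\eta)$ is the sum of $\cosh(\psi_t-\psi_t')-1$ over all jumps from $\eta$ within $\cX^*$, and we used that all rates are at most one.

Put $\theta=-\frac12h(\hat a)+2\gamma x$ and $\varphi=\sum_i\theta_i\phi_i+\zeta$. A horizontal jump at a point $p\in G$ changes $\psi_t$ by $\pm\frac b{r^2L}(\varphi'(p)+o(1))$. The only exception is at the boundedly many points where $\varphi'$ jumps, and there the change is $O(b/r^2L)$. A monomer has at most two horizontal jumps, and $\varphi'$ is constant on all but boundedly many cells. By the bound on the load, the remarks after \eqref{hat}, and \eqref{sizes},
\[
T\Gamma_t\le b\Big(\int_G|\varphi'|^2+C\kappa\Big)\le b\big(\cC(\theta)+C\kappa\big).
\]
Write $\cC(\cdot,\cdot)$ for the bilinear form associated with $\cC$. By \eqref{ode} we have $\partial_t\psi_t=b[\dot\gamma|x|^2+2\gamma\,\cC(h(v),x)]$. Consequently
\[
b^{-1}\partial_t\psi_t+\cC(\theta)-\tfrac14\cC(h(\hat a))=\dot\gamma|x|^2-2\gamma\,\cC\big(h(\hat a)-h(v),x\big)+4\gamma^2\cC(x).
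\]
This is non-positive for $C_0$ large, because $h$ is Lipschitz in the relevant region. By Proposition~\ref{prp:diss}, the right-hand side of \eqref{davies} is therefore at most $C\kappa b\|g_t\|^2$.

\medskip\noindent{\bf 2.}
Write $\cD=\cD(\cdot,v(t))$. By \eqref{hat}, on $\cX^*$ we have
\begin{equation}\label{psi}
c(\cD-\ex)-C\kappa^2\le\frac{2\psi_t}b+F(a)\le C\cD+C\kappa^2,
\end{equation}
where we may take $c\le\frac17$. The upper bound gives
\[
\|g_{t_0}\|^2\le\max\big(f\ee^{2\psi_{t_0}}\big)\le Z^{-1}\ee^{Cb(\epsilon+\kappa^2)}.
\]
Hence, for $t\le t_0+\tau$,
\begin{equation}\label{L2}
\|g_t\|^2\le Z^{-1}\ee^{Cb(\epsilon+\kappa^2+\kappa\tau)}\le Z^{-1}\ee^{c\kappa b/6},
\end{equation}
with $c$ as in \eqref{psi}, provided that $C_1$ is large and $\tau,\epsilon_0$ are small. We also take $\tau$ so small that $|v(t)-v(t_0)|\le\frac14\rho$.

Let $\mathcal A_t$ be the set of configurations in $\cX^*$ that are crowded or satisfy $\cD\ge\frac13\kappa$. By \eqref{psi}, \eqref{L2} and Lemma~\ref{lem:env}(i),
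\begin{equation}\label{fixed}
\sum_{\mathcal A_t}wf_t\le\|g_t\|\Big(\sum_{\mathcal A_t}w\,\ee^{-2\psi_t}\Big)^{1/2}\le\ee^{-c'b}.
\end{equation}

\medskip\noindent{\bf 3.}
Let $\sigma$ be the first $t\ge t_0$ at which $X(tT)$ is crowded or satisfies $\cD\ge\frac12\kappa$. By Lemma~\ref{lem:env}(ii), the process is not killed up to and including time $\sigma T$. Its total jump rate is at most $Cr^3$. With probability at least $\frac12$ it therefore makes no jump during $(\sigma T,\sigma T+\ee^{-\beta}]$, and stays in $\mathcal A_t$. The bound \eqref{fixed} remains valid slightly beyond $t_0'$. Integrating it in time gives
\[
\PP(\sigma\le t_0')\le C\ee^\beta T\ee^{-c'b}.
\]
Since $\log T=o(b)$, this proves the second assertion.

Finally, \eqref{psi} gives $\ee^{-bF(a)}\le\ee^{2\psi_t+C\kappa^2b}$. So the set where $f_t>Z^{-1}\ee^{b(F(a)+\kappa)}$ has $f_tw$-measure at most
\[
Z\sum_\eta wf_t^2\,\ee^{-b(F(a)+\kappa)}\le Z\|g_t\|^2\,\ee^{-b(\kappa-C\kappa^2)}\le\ee^{-c'b}.
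\]
Deleting this set and $\mathcal A_t$ at $t=t_0'$ proves the first assertion.\qed

\section{Proof of lemmas: from corners to the Gibbs--Thomson relation}\label{sec:lem}

\subsection{Proof of Lemma~\ref{lem:dens}}

Regular moves preserve the following data: the perimeter, the circumscribed rectangle, the other three diagrams, the unmarked parts, the empty sites in the hull, and the configuration outside the hull with its marks. These data and the list $s$ determine the marked configuration. By \eqref{marks}, its weight is $1/K!$ times a function of the data. It therefore suffices to bound densities for the chain of lists, with weight $1/K!$ and without geometric constraints.

\medskip\noindent
(i) A list $s'$ with $K$ entries and sum $S+1$ receives the mass $\sum_m(s_m'-1)/S=1-(K-1)/S$ in one evaporation step. A list $s'$ with sum $S-1$ receives the mass $\sum_ms_m'/(S-K)=1+(K-1)/(S-K)$ in one condensation step.

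\medskip\noindent
(ii) Recall that $k\le Cr$, so that $\theta k=O(\beta)$. If $K\ge\sqrt r$, then $K/\theta\gg K+r$, because $B\ll\sqrt r$. In the hot case $S\le K/\theta$ initially, so every factor in (i) is at most $1-\theta(1-o(1))$. In the cold case $S>K/\theta$ initially, so every factor is at most $1+\theta(1+o(1))$.

It remains to consider $K<\sqrt r$. The final list and $k$ determine the initial list. If $l$ entries were appended, then $l\ge k/2R$ and at least $l-1$ of them are complete. The density is thus at most
\[
\frac{(K+l)!}{K!}\,R^{-(l-1)}\le R\Big(\frac{2\sqrt r}R\Big)^l\le R\,2^{-k/2R}\le\ee^{-\theta k+o(\beta)},
\]
where we used $B\ll\sqrt r$ once more.\qed

\subsection{Proof of Lemma~\ref{lem:gt}}

\subsubsection{Structure of the proof}

By \eqref{hand}, the function $g$ hardly changes when particles are carried around a droplet. A set is therefore negligible if such moves take it into a set of much larger weight. We now make this precise.

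A \emph{rearrangement} of a set $E$ assigns to each $\eta_0\in E$ a random sequence $\eta_0,\xi_1,\eta_1,\dots,\xi_\sigma,\eta_\sigma$ with $\sigma\le Cr$. We require that $\eta_{k-1}=\xi_k\cup\{x\}$ and $\eta_k=\xi_k\cup\{x'\}$, where $x$ and $x'$ are joined by a path of at most $Cr$ sites that are empty in $\xi_k$. By Cauchy--Schwarz,
\[
(g(\eta_0)-g(\eta_\sigma))^2\le Cr^2\sum_{k\le\sigma}\Omega(\xi_k).
\]
If every $\xi_k$ has density at most $\varrho$, then \eqref{hand} yields
\begin{equation}\label{path}
\nu(E)\le2\sum_{\eta_0\in E}w(\eta_0)\,\mathbb E_{\eta_0}\big[g(\eta_\sigma)^2\big]+\varrho\,\ee^{o(\beta)}\frac WL .
\end{equation}
We will always have $\varrho\le\ee^{B+o(\beta)}$, so the last term is negligible by \eqref{sizes}. An event on which $\eta_\sigma$ has density at most $\varrho'$ and lies in a set $E'$ contributes at most $\varrho'\nu(E')$ to the sum.

Fix a droplet $i$. We exclude four sets in turn, each contained in the support of $g$: the droplet is not convex, it is too cold, it has a large corner, or it is too hot.

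Put $m=\lceil C_3\kappa r\rceil$. By \eqref{rect}, the diagrams have area at most $C\kappa r^2$, also after $Cr$ further moves. We can therefore choose $C_3$ such that throughout,
\begin{equation}\label{thin}
\begin{array}{l}
\text{beyond its first $m$ columns, a diagram has height at most }\ell_2/4,\\
\text{beyond its first $m$ rows, a diagram has width at most }\ell_1/4 .
\end{array}
\end{equation}
Next put $\theta_\pm=\frac Br(h_i\pm C_4\kappa)$. By \eqref{rect} and \eqref{standing} we can choose $C_4$ such that
\begin{equation}\label{levels}
\theta_-(\ell_1\wedge\ell_2)\le(1-\kappa)B,\qquad \theta_+\big((\ell_1\vee\ell_2)-4m\big)\ge(1+\kappa)B .
\end{equation}

\subsubsection{Case (I): The droplet is not convex}

By G2 there is a trough $Y$, say a horizontal one. At least one of the top and bottom rows of the droplet is at distance at least $3$ from $Y$, say the top row. Let $Y'$ be a maximal run of particles of the droplet in that row. Walk along the ring from the site above the left end of $Y'$ until $Y$ is hit, at a site $y^*$.

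Empty $Y'$ from left to right. With these particles fill $Y$, first from its left end towards $y^*$, then from its right end towards $y^*$, and finally at $y^*$. Each particle travels through the row above $Y'$, along the ring to $y^*$, and then inside $Y$. Stop when $Y'$ is empty or $Y$ is full.

Each removed particle has at most two occupied neighbours, and the last one of $Y'$ has at most one. Each filled site has at least two, and $y^*$ has at least three. So the perimeter never exceeds $P(\eta_0)$, and ends at most at $P(\eta_0)-2$. By R, the $\xi_k$ have density at most $\ee^{o(\beta)}$ and $\eta_\sigma$ has density at most $\ee^{-B+o(\beta)}$. Hence \eqref{path} gives
\begin{equation}\label{nonconvex}
\nu(\text{droplet $i$ is not convex})\le\ee^{-B+o(\beta)}.
\end{equation}

\subsubsection{Case (II): The droplet is convex and $\theta_-$-cold}

We dissolve a short side of the droplet into the corner. Suppose that $\ell_1\le\ell_2$. In the other case, use the right column instead of the top row.

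Let $\tilde\eta_k$ be the result of $k$ condensation steps, and let $Y_k$ be the set of the $k$ leftmost particles of the top row. Condensation does not affect this row. Put
\[
\xi_k=\tilde\eta_{k-1}\setminus Y_k,\qquad \eta_k=\tilde\eta_k\setminus Y_k .
\]
The $k$-th particle travels along the ring of the droplet of $\tilde\eta_{k-1}$. As in Case (I), removing $Y_k$ does not raise the perimeter. It lowers the perimeter if $Y_k$ is the whole row, or if some site of $Y_k$ has an empty lower neighbour.

Stop at the first $k$ at which $P(\eta_k)<P(\eta_0)$ or the condensation step is irregular. Then $\sigma\le\ell_1$. By Lemma~\ref{lem:dens}(ii), \eqref{levels} and R, all $\xi_k$ and $\eta_k$ have density at most $\ee^{(1-\kappa)B+o(\beta)}$.
\begin{itemize}
\item If the perimeter has dropped, then R gives an additional factor $\ee^{-B}$ for $\eta_\sigma$.
\item Otherwise the last step was irregular and every site of $Y_\sigma$ has an occupied lower neighbour. Removing $Y_\sigma$ then neither disconnects the droplet nor empties a row or a column. So the droplet of $\eta_\sigma$ is not convex, by G4, and \eqref{nonconvex} gives the additional factor $\ee^{-B+o(\beta)}$.
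\end{itemize}
In both cases the contribution to \eqref{path} is at most $\ee^{-\kappa B+o(\beta)}$. Thus Case (II) is negligible. By symmetry, the same holds for marks placed at any other corner, on rows or on columns.

\subsubsection{Case (III): The droplet is convex and has a large diagram}

Suppose that some diagram has width or height larger than $2m$. By symmetry we may assume that the north-east diagram has width larger than $2m$. By \eqref{thin}, its $m$ leftmost columns lie in the top quarter of the rectangle. They also lie in the left two thirds or in the right two thirds of the rectangle. Put the marks at the south-east corner in the first case and at the south-west corner in the second. By \eqref{thin}, the marked diagram stays at distance at least $cr$ from these $m$ columns of the north-east diagram. By Case (II) we may assume that the droplet is $\theta_-$-hot.

At step $k$, remove a particle by an evaporation step, carry it along the ring, and put it at the lowest site of the $k$-th of these columns, counted from the left. This is a filling as in G4. Stop at $k=m$, or at the first $k$ at which the removal or the filling is irregular.

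As long as all moves are regular, the added particles are the top sites of the hull in $k$ consecutive columns. So $\eta_k$ determines the result of the evaporation steps alone, up to $\ee^{o(\beta)}$ possibilities. By Lemma~\ref{lem:dens}(ii) and R, both $\xi_k$ and $\eta_k$ have density at most $\ee^{-\theta_-k+o(\beta)}$. There are three ways to stop.
\begin{itemize}
\item If $\sigma=m$, then $\eta_\sigma$ has density at most $\ee^{-c\kappa B+o(\beta)}$.
\item After an irregular removal, $\eta_\sigma$ has density at most $\ee^{-B+o(\beta)}$.
\item After an irregular filling, the droplet of $\eta_\sigma$ is not convex, and \eqref{nonconvex} applies.
\end{itemize}
Thus Case (III) is negligible.

\subsubsection{Case (IV): The droplet is convex and $\theta_+$-hot}

We build a new row on a long side out of particles from the corner. By Case (III) we may assume that all diagrams have width and height at most $2m$. Suppose that $\ell_1\ge\ell_2$. In the other case, use the right column instead of the top row.

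The top row covers the $k_*=\ell_1-4m$ middle columns. Let $Y_k$ be the set of the $k$ leftmost sites directly above this middle part, and let $\tilde\eta_k$ be the result of $k$ evaporation steps. Put
\[
\xi_k=\tilde\eta_k\cup Y_{k-1},\qquad \eta_k=\tilde\eta_k\cup Y_k .
\]
By \eqref{thin}, the removals take place far from $Y_{k_*}$. The $k$-th particle travels along the ring of the droplet of $\tilde\eta_{k-1}$, which stays connected when the arc $Y_{k-1}$ is deleted. Stop at $k=k_*$ or at the first irregular removal.

Adding $Y_k$ raises the perimeter by at most $2$. By Lemma~\ref{lem:dens}(ii) and R, both $\xi_k$ and $\eta_k$ have density at most $\ee^{B-\theta_+k+o(\beta)}$. After an irregular removal the factor $\ee^B$ is absent. There are three ways to stop.
\begin{itemize}
\item If $\sigma=k_*$, then $\eta_\sigma$ has density at most $\ee^{-\kappa B+o(\beta)}$, by \eqref{levels}.
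\item After an irregular removal with $\sigma\ge\ell_1/4$, the density is at most $\ee^{-B/4+o(\beta)}$.
\item After an irregular removal with $\sigma<\ell_1/4$, the density is at most $\ee^{o(\beta)}$. We show that $\eta_\sigma$ lies in a negligible set. If $g(\eta_\sigma)\ne0$, then the droplet of $\eta_\sigma$ contains $Y_\sigma$ and the middle part of the old top row, because the latter is too long to be debris. A maximal horizontal run of its particles above the old top row is either $Y_\sigma$, or is part of a monomer or of the debris of $\eta_0$. It is therefore shorter than $\ell_1/4$. So the droplet of $\eta_\sigma$ is not convex, or has a diagram of width larger than $2m$. These are Cases (I) and (III).
\end{itemize}
Thus Case (IV) is negligible.

\medskip
Outside the four cases, the droplet is convex and is neither $\theta_-$-cold nor $\theta_+$-hot. This means that $K\ge\sqrt r$ and $\theta_-\le K/S<\theta_+$.\qed

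\appendix

\section{Environment estimates}\label{app}

We prove the three parts of Lemma~\ref{lem:env}.

\paragraph{$\bullet$ Part (i).}
The weight $w$ is a product over clusters. We sum separately over droplets, debris and monomers, and drop all constraints between them.

A cluster is determined by its boundary edges. The number of clusters with perimeter $P\le Cr$ is therefore at most $|\Lambda|(CP^2)^P=\ee^{2B+o(\beta)P}$. In the sum, a droplet $A$ carries the factor
\[
\exp\Big[-\big(\tfrac12-\tfrac17\big)B\big(P(A)-4\sqrt{|A|}\big)\Big]\le1,
\]
so the droplets contribute at most $\ee^{o(b)}$. A debris cluster carries the factor $\ee^{-(1/2-1/7)BP}$. It has $P\ge6$, so that $2B\le\frac13BP$. Since $\frac12-\frac17-\frac13=\frac1{42}$, all families of debris clusters together contribute at most
\[
\exp\Big[\sum_{P\ge6}\ee^{-BP/50}\Big]\le2 .
\]

The sum over the monomers is at most $Z$ times an expectation for independent sites with odds $z$. Under this product measure, Chernoff's bound shows that each bounded value of $a_0$ has probability at most $\exp[-ba_0^2/2\chi+o(b)]$. There are $O(r^2)$ such values, so the monomers contribute at most $Z\ee^{o(b)}$. Crowding is independent of $a_0$ and has probability at most $\ee^{-c'M}$, again by Chernoff's bound. Since $b\ll M$, the second claim follows.

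\paragraph{$\bullet$ Part (ii).}
A jump changes the number of monomers in each region by $O(1)$, and the total perimeter of the other clusters by $O(1)$. Let $V=|A_i|$, and let $V_1\ge V_2\ge\cdots$ be the volumes of the clusters that meet $A_i$ after the jump. Then
\[
V-1\le\sum_lV_l\le V+\kappa^2r^2,\qquad \sum_l\sqrt{V_l}\le\sqrt V+\kappa r .
\]
Since $\sum_l\sqrt{V_l}\ge(V-1)/\sqrt{V_1}$, we get $V_1\ge(1-C\kappa)V$. The inequality
\[
\sqrt{V_1}+\sqrt{(V-1-V_1)_+}\le\sqrt V+\kappa r
\]
then improves this to $|V_1-V|\le C\kappa^2r^2$. Hence $a$ and $\ex$ change by $O(\kappa^2)$, while the $d_i$ and the load change by $o(1)$.

\paragraph{$\bullet$ Part (iii).}
We may take $\epsilon$ small. Call the particles outside the initial squares gas particles. A \emph{contact} is a $*$-adjacent pair of gas particles, or a gas particle that is $*$-adjacent to a square. The expected number of contacts is at most $z\ee^{o(\beta)}$. If $k$ gas particles are not monomers, then there are at least $k/20$ disjoint contacts, and this has probability at most $(z\ee^{o(\beta)})^{k/20}$. Take $k=\lceil\epsilon r/20\rceil$, and apply Chernoff's bound to the numbers of gas particles in $Q$ and in the tubes. We find that $\cD(X(0),v(0))\le\epsilon$ and $|X(0)|\le r^3$ with probability at least $1-\ee^{-c'b}$.

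Let $\eta$ have these two properties. Put $\theta=Bv_0(0)/\chi r$, and let $N$ be the number of particles of $\eta$ in $Q$. Each gas particle multiplies $w$ by at least $z$, and $A_i$ contains the $i$-th square. Hence
\[
\frac{\PP(X(0)=\eta)}{w(\eta)}\le\frac2Z\exp\Big[2b\sum_{i\ge1}\sqrt{a_i}\Big]\;\ee^{\theta N}\Big(\frac{1+z}{1+z\ee^\theta}\Big)^{|Q|}.
\]
We have $N=z|Q|+r^2(a_0+O(\epsilon^2))$. The logarithm of the last two factors is therefore
\[
\frac b\chi\Big(v_0(0)\,a_0-\tfrac12v_0(0)^2+O(\epsilon^2)+o(1)\Big)\le b\Big(\frac{a_0^2}{2\chi}+\frac\epsilon2\Big).
\]
This is the required bound on the density.\qed

\end{document}
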